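\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cpa}{\Phi_{\mathrm{CPA}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

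\numberwithin{equation}{section}

\title[Randomly braced isostatic lattices]{Elastic moduli of randomly braced isostatic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A periodic network of springs is isostatic if it has exactly as many independent springs as degrees of freedom. We reinforce such a network with further springs, each present with a small probability $p$, and determine how its elastic moduli grow with $p$. The exponent is the inverse of an integrability index read off the symbol of the network, provided that these indices are at least $1/2$. We obtain sharp laws of order $p$, $p/\log(1/p)$ and $p^2$ for the main classes of lattices. For the square lattice, we prove the scaling form of the shear modulus predicted by Mao, Xu and Lubensky, and we show that the scaling function differs from that of the coherent potential approximation.
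\end{abstract}
\maketitle

\section{Introduction}

Take a periodic array of joints in $\R^d$, tied together by harmonic springs. The array is \emph{isostatic} if the springs are independent, and if each cell has as many springs as degrees of freedom. The square, kagome, cubic and pyrochlore lattices are the standard examples. Such a network is on the verge of instability: some waves, and often some uniform strains, cost no energy. The square lattice, for instance, has no shear modulus.

This paper describes how such a network stiffens when further springs of stiffness $\kappa$, called \emph{braces}, are inserted independently with a small probability $p$.

\medskip

One reason to study this question comes from jamming. In a packing of soft spheres whose coordination number exceeds the isostatic value by $\Delta z$, one observes a shear modulus of order $\Delta z$, and a plateau in the vibrational density of states that extends down to frequencies of order $\Delta z$ \cite{ohern,wnw}. Mao, Xu and Lubensky \cite{mxl} proposed the square lattice with random diagonals as a tractable model of this situation, with $p$ in the role of $\Delta z$. On the basis of the coherent potential approximation (CPA) and of simulations, they predicted that the plateau ends at frequencies of order $p$, and that the shear modulus satisfies
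\begin{equation}
\label{e:cpa}
G \approx p^2\, \cpa(\kappa/p), \qquad \text{where} \qquad \frac{\cpa(k)}{k} + \frac{2}{\pi} \sqrt{\cpa(k)} = 1.
\end{equation}
Similar predictions were made for the kagome lattice in \cite{ml}. For fixed $\kappa$, formula \eqref{e:cpa} gives the exponent $2$, whereas packings have exponent $1$. The authors of \cite{mxl} conclude by asking which properties of an isostatic lattice make a modulus be of order $1$, $\Delta z$ or $(\Delta z)^2$.

Another reason comes from rigidity percolation. Random bracing is a rigidity percolation model whose threshold lies at $p=0$, so the exponent in question is an elastic critical exponent. To my knowledge, none of the predictions above has been proved, and I do not know of an earlier proof that $G>0$ for small $p$.

\medskip

We prove the predicted orders of magnitude and scaling form, and we answer the question of \cite{mxl} for a large class of periodic lattices. The results are as follows.
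\begin{enumerate}
\item In every isostatic lattice, a modulus that increases when all the braces are present increases by at least a power of $p$. Each type of brace has an integrability index $\alpha \in (0,1]$. If all the indices are at least $1/2$, then the increase is $p^{1/\alpha+o(1)}$ for an explicit one of them (Theorem~\ref{t:exponent}).
\item In every isostatic lattice, the moduli have an explicit derivative at $p=0$ (Theorem~\ref{t:first}). In the plane, isolated zero modes at non-zero wave vectors, known as Weyl points, can replace the order $p$ by an explicit multiple of $p/\log(1/p)$ (Theorem~\ref{t:weyl}).
\item If the lattice is made of straight lines, as are the four examples above, then the increase is of order $\min(p^2,\kappa p)$, and the plateau ends at frequencies of order $p$ (Theorem~\ref{t:fibres} and Proposition~\ref{p:dos}).
\item For the square lattice, $G/p^2$ converges to a limit $\Phi(k)$ as $p \to 0$ and $\kappa/p \to k \in (0,\infty]$ (Theorem~\ref{t:limit}). However, $\Phi(k) < \cpa(k)$ for small $k$ (Theorem~\ref{t:cpa}).
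\end{enumerate}

\medskip

The exponents can be guessed by an effective-medium argument. Replace the random braces by weak braces of stiffness $s$ at every position, and let $g(s)$ be the compliance of the resulting lattice across one position. An actual brace works in series with this compliance. Consistency thus suggests that
\begin{equation}
\label{e:heur}
s/\kappa + s\, g(s) \approx p,
\end{equation}
and if $g(s) \approx s^{\alpha-1}$, then $s \approx p^{1/\alpha}$. The difficulty is that the unbraced lattice is not elliptic, and that $g(0)$ may be infinite. The braces then cannot be treated one at a time, however small $p$ is.

Our main step turns \eqref{e:heur} into an inequality. We start from the weakly braced lattice and withdraw the weak braces gradually, while inserting actual braces at a rate that compensates for the loss. This shows that the random lattice is at least as stiff as the weakly braced one as soon as
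$$
s/\kappa + \int_0^s g(t) \, \d t \le p.
$$
The inequality gives all our lower bounds. It also allows us to pay for an elliptic regularization with a small relative increase of $p$, which is what makes the scaling limit accessible. The upper bounds come from trial displacements, built scale by scale.

\medskip

We now review related work. Effective-medium theory was applied to the square lattice with first and second neighbour springs in \cite{gt}, and the physics of isostatic lattices is surveyed in \cite{review}. Weyl points of spring networks were studied in \cite{weyl}. Whether a finite braced grid is rigid is a question about the connectivity of a bipartite graph \cite{bc}. This places the rigidity threshold of an $L \times L$ grid at $p \sim \log L/L$ \cite{em}, see also \cite{zrcm}, but does not say how stiff the grid is.

Stochastic homogenization of spring networks is developed in \cite{nv} under coercivity assumptions. For uniformly elliptic scalar problems, the first-order expansion of the homogenized coefficients in a Bernoulli parameter was proved in \cite{mou}, and their analyticity in \cite{dg}. Theorem~\ref{t:weyl} shows that analyticity is lost in the presence of Weyl points.

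The comparison inequality has several relatives. It is a rigorous form of the differential scheme of Bruggeman \cite{brug}. An equation of the same form was derived in \cite{sh} as an approximation to the learning curves of Gaussian process regression, and was observed numerically to give a bound. Deterministic bounds on randomly updated covariance matrices are used in filtering \cite{sino}, and random modifications of a graph that preserve effective resistances in expectation appear in \cite{schild,bhg}.

\medskip

The next section defines the model and gives the plan of the paper.

\section{Definitions and notation}
\label{s:defs}

\subsection{Isostatic lattices}
Let $d \ge 2$. The cells of the lattice are indexed by $\Z^d$ and contain $n_0$ joints each, so a displacement is a function $u : \Z^d \to \R^{dn_0}$. The elongation of a spring is the relative displacement of its ends, projected on its direction. Each cell has $dn_0$ springs of stiffness $1$, which form the \emph{backbone}, and $m$ positions for braces. We label these positions by $e = (x,j)$, with $x \in \Z^d$ and $1 \le j \le m$, and call $j$ the \emph{type} of $e$.

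We write $Au(x) \in \R^{dn_0}$ and $Bu(x) = (B_ju(x))_j \in \R^m$ for the elongations of the backbone springs and of the braces in cell $x$. The operators $A$ and $B$ are convolutions of finite range $r_0$. Their symbols $A(q)$ and $B(q)$ are trigonometric polynomials on the torus $\T^d = [-\pi,\pi)^d$, on which we always integrate with respect to the uniform probability measure. We assume throughout that
$$
\det A(q) \text{ does not vanish identically}.
$$
Then $A(q)$ is invertible almost everywhere, and $A$ is injective on finitely supported displacements. The relevant features of the lattice are contained in the functions
$$
h_j(q) = |B_j(q) A(q)^{-1}|^2 \qquad (1 \le j \le m).
$$

If the braces have stiffnesses $\cc = (\cc_e)$, seen as a multiplication operator, then the dynamical matrix is $H_\cc = A^*A + B^* \cc B$. We identify $t \in [0,\infty)^m$ with a diagonal matrix and with the stiffnesses $\cc_{(x,j)} = t_j$, and a scalar $t$ with $(t,\ldots,t)$. Let
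$$
K_t(q) = B(q) H_t(q)^{-1} B(q)^*, \qquad g_j(t) = \int (K_t)_{jj}, \qquad P_t = t^{1/2} K_t\, t^{1/2}.
$$
We have $P_t = X(1+X)^{-1}$, where the matrix $X = t^{1/2} K_0 t^{1/2} \ge 0$ has diagonal entries $t_jh_j$. Using $X \le \tr X$ and Jensen's inequality, we get
\begin{equation}
\label{e:P}
0 \le P_t \le 1, \qquad \frac{t_jh_j}{1+\sum_l t_lh_l} \le (P_t)_{jj} \le \frac{t_jh_j}{1+t_jh_j}.
\end{equation}

\subsection{Random bracing}
Let $\eta = (\eta_e)$ be independent Bernoulli variables of parameter $p<1$, and let $\kappa>0$. For $t \in [0,\kappa)^m$, we give the brace $e=(x,j)$ the stiffness $\cc_e = \kappa$ if $\eta_e = 1$, in which case we say that it is \emph{present}, and $\cc_e = t_j$ otherwise. The case of interest is $t=0$.

We fix a macroscopic strain. The corresponding affine displacement stretches the backbone and the braces by amounts $a \in \R^{dn_0}$ and $b \in \R^m$ that do not depend on the cell. With $\Lambda_L = \{-L,\ldots,L\}^d$, let
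\begin{equation}
\label{e:EL}
\cE_L(\cc) = \min_u \sum_{x \in \Lambda_{L+r_0}} \Big( |a+Au(x)|^2 + \sum_j \cc_{(x,j)} (b_j+B_ju(x))^2 \Big),
\end{equation}
where $u$ ranges over the displacements supported in $\Lambda_L$. The elastic modulus associated with the strain, that is, twice the energy per cell, is
$$
W(p,\kappa,t) = \lim_{L \to \infty} |\Lambda_L|^{-1}\, \E[\cE_L(\cc)].
$$
The limit exists by Lemma~\ref{l:var}, and is non-decreasing in each argument. We write $W_0$ for its value at $p=0$ and $t=0$. Our object of study is the increase
$$
F(p,\kappa) = W(p,\kappa,0) - W_0 .
$$

We will see that $W_0 = \min_v |a+A(0)v|^2$, where $v \in \R^{dn_0}$. A modulus is thus of order $1$ exactly when $a$ is not in the range of $A(0)$. Let $\cM$ be the affine space of minimizers, and
\begin{equation}
\label{e:w}
w(s) = \min_{v \in \cM} \sum_j s_j (b_j+B_j(0)v)^2 \qquad (s \in [0,\infty)^m).
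\end{equation}
This function is non-decreasing, homogeneous of degree one and upper semicontinuous, hence continuous. We say that a set $J$ of types \emph{resists} the strain if $w(\1_J)>0$. If the set of all types does not resist the strain, then $F$ vanishes identically, see \eqref{e:upper}. Our results take the form $F(p,\kappa) \approx w(s)$ for suitable effective stiffnesses $s$.

\medskip

\noindent \textbf{Organization of the paper.} Section~\ref{s:stat} collects tools for working with stationary fields, and section~\ref{s:comp} proves the comparison inequality. We compute the exponent of $F$ in section~\ref{s:exponent}. Section~\ref{s:first} treats the first-order expansion and Weyl points, and section~\ref{s:fibres} the lattices made of straight lines. The rest of the paper concerns the square lattice. We prove the scaling limit in section~\ref{s:limit} when $\kappa$ is of order $p$, and in section~\ref{s:stiff} when $\kappa \gg p$. We compare it with the CPA in section~\ref{s:cpa}.

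\begin{rem}
Two questions are left open. If some integrability index is below $1/2$, we obtain a power-law lower bound on $F$, but not a matching upper bound. For the square lattice, we do not decide whether $\Phi(\infty)$ equals the CPA value $\pi^2/4$. Note also that our backbones are periodic, so that nothing is proved here about amorphous packings.
\end{rem}

\noindent \textbf{Notation.} We write $|\cdot|$ for the Euclidean and operator norms. Unless otherwise indicated, the constants $c,C>0$ depend only on the lattice and the positions of the braces, and may change from line to line. We set $\zeta = \eta-p$, and view $\eta$ and $\zeta$ as multiplication operators on $\R^m$-valued fields.

\section{Stationary fields}
\label{s:stat}

Let $\tau_z$ be the shift of $\eta$ by $z \in \Z^d$. We call a field $u$ \emph{stationary} if $u(x,\eta) = u(0,\tau_x\eta)$ and $u(0,\cdot)$ is square-integrable. Under an expectation, fields are evaluated at $x=0$, and we write $\la f,f' \ra = \E[f \cdot f']$.

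\begin{lem}[variational formula]
\label{l:var}
The limit defining $W$ exists, and
\begin{equation}
\label{e:var}
W(p,\kappa,t) = \inf_{u \text{ stationary}} \E\Big[ |a+Au|^2 + \sum_j \cc_{(0,j)} (b_j+B_ju)^2 \Big].
\end{equation}
Moreover, $W_0 = \min_v|a+A(0)v|^2$, and $W(0,\kappa,t) \ge W_0 + w(t)/(1+C|t|)$.
\end{lem}

\begin{proof}
Restricting a stationary $u$ to $\Lambda_L$ gives a competitor in \eqref{e:EL}, with a boundary contribution $O(L^{d-1})$ in expectation. Conversely, let $u_L$ be the minimizer in \eqref{e:EL}. The field $|\Lambda_{L+r_0}|^{-1} \sum_z u_L(x-z,\tau_z\eta)$ is stationary, and by convexity its energy is at most $|\Lambda_{L+r_0}|^{-1}\E[\cE_L(\cc)]$. This proves \eqref{e:var}.

For $p=0$, Jensen's inequality shows that it suffices to consider constant fields $v$. Write $v = v_0+v_1$ with $v_0 \in \cM$ and $v_1 \perp \ker A(0)$. Then $|a+A(0)v|^2 \ge W_0 + c|v_1|^2$, while
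$$
w(t) \le \big( |t^{1/2}(b+B(0)v)| + C|t|^{1/2}|v_1| \big)^2 \le (1+C|t|) \big( |t^{1/2}(b+B(0)v)|^2 + c|v_1|^2 \big).
$$
The last assertion follows.
\end{proof}

If $v \in \cM$, then $a+A(0)v$ is orthogonal to $\E[Au] = A(0)\E[u]$. Hence, for every stationary $u$,
\begin{equation}
\label{e:upper}
F(p,\kappa) \le \E|Au|^2 + \kappa\, \E|\eta(r+Bu)|^2, \qquad \text{where } r = b+B(0)v.
\end{equation}

For $p>0$, the products $\prod_{e \in T}\zeta_e$ over non-empty finite sets $T$ form an orthogonal basis of the centred square-integrable variables, and $\Z^d$ permutes them freely. The centred stationary fields therefore form a direct sum of copies of $\ell^2(\Z^d)$. A bounded symbol $S(q)$ acts on them as a Fourier multiplier, and we let it act on constant fields by $S(0)$. Uniformly bounded symbols that converge almost everywhere and at $0$ give strongly convergent operators. From now on, we set $K_t(0)=0$.

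Let $t \in (0,\infty)^m$, let $f$ be stationary, and let $u_\mu = (\mu+H_t)^{-1}B^*(f-\E f)$. The multipliers giving $Au_\mu$ and $Bu_\mu$ are bounded uniformly in $\mu>0$, so these two fields converge as $\mu \to 0$. We denote the limits by $Au$ and $Bu$, and write formally $u = H_t^{-1}B^*f$. Such a $u$ may be used in \eqref{e:var} and \eqref{e:upper}, and
\begin{equation}
\label{e:trial}
Bu = K_tf, \qquad \E|Au|^2 + \E|t^{1/2}Bu|^2 = \la f,K_tf \ra .
\end{equation}

We compute averages of products by the usual diagrammatic expansion. Let $\Gamma$ be a partition of $\{0,\ldots,n\}$ into $|\Gamma|$ blocks. We view it as a connected graph whose vertices are the blocks, with an edge $i \in \{1,\ldots,n\}$ going from the block of $i-1$ to that of $i$. A \emph{flow} is a family $(q_i) \in (\T^d)^n$ that satisfies Kirchhoff's law at each vertex. We integrate over flows with respect to their Haar probability measure. Given a spanning tree, the $q_i$ outside the tree are independent and uniform, and the others are integer combinations of them. On a bridge, $q_i=0$; on any other edge, $q_i$ is uniform.

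\begin{lem}[expansion in graphs]
\label{l:graphs}
For bounded $m \times m$ symbols $S_1,\ldots,S_n$ and $y \in \R^m$,
\begin{equation}
\label{e:graphs}
\la y, \eta S_1 \eta \cdots S_n \eta\, y \ra = \sum_\Gamma c_\Gamma \sum_{j} y_{j(0)}y_{j(n)} \int_{\mathrm{flows}} \prod_{i=1}^n S_i(q_i)_{j(i-1),j(i)},
\end{equation}
where $j$ assigns a type to each block, and $c_\Gamma \sim p^{|\Gamma|}$ as $p \to 0$. For every spanning tree $\mathcal T$ of $\Gamma$, the term indexed by $\Gamma$ is bounded by
\begin{equation}
\label{e:tree}
C_n\, p\, |y|^2 \prod_{i \in \mathcal T} \big(p \sup|S_i|\big) \prod_{i \notin \mathcal T} \int |S_i| .
\end{equation}
The same holds with $\zeta$ in place of $\eta$, if the partitions having a singleton are omitted.
\end{lem}

\begin{proof}
Suppose first that the $S_i$ are trigonometric polynomials, and expand the product over braces $e_0,\ldots,e_n$. By the moment--cumulant formula, $\E[\eta_{e_0}\cdots\eta_{e_n}]$ is the sum of $c_\Gamma$ over the partitions on whose blocks $i \mapsto e_i$ is constant. Here $c_\Gamma$ is a product of one Bernoulli cumulant per block, and each cumulant is $p+O(p^2)$. For $\zeta$, the only change is that the first cumulant vanishes. Summing over the positions of the blocks imposes Kirchhoff's law in Fourier variables, which gives \eqref{e:graphs}. General symbols are bounded limits of trigonometric polynomials, almost everywhere and at $0$, and both sides pass to the limit. The bound \eqref{e:tree} holds because $\mathcal T$ has $|\Gamma|-1$ edges.
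\end{proof}

\section{Comparison with a homogeneous lattice}
\label{s:comp}

This section proves the inequality announced in the introduction. We begin in finite dimension. Let $Q$ be a quadratic polynomial on a Euclidean space, with positive definite quadratic part $u \cdot Hu$. Let $\ell_e$ be finitely many affine functions, with gradients $\mathsf b_e$. For $\cc \ge 0$, set
$$
\cE(\cc) = \min_u \Big( Q(u) + \sum_e \cc_e \ell_e(u)^2 \Big), \qquad R_e(\cc) = \mathsf b_e \cdot \Big( H+\sum_{e'} \cc_{e'} \mathsf b_{e'} \mathsf b_{e'}^{\mathsf T} \Big)^{-1} \mathsf b_e,
$$
and let $V_e(\cc)$ be the value of $\ell_e$ at the minimizer. Note that $\cE$ is non-decreasing and $R_e$ is non-increasing in $\cc$. Forcing $\ell_e$ to take the value $V_e+z$ raises the minimum by $z^2/R_e$. Optimizing over $z$, we obtain
\begin{equation}
\label{e:one}
\cE(\cc+\lambda \1_e) - \cE(\cc) = \frac{V_e(\cc)^2}{1/\lambda+R_e(\cc)} \quad (\lambda>0), \qquad \frac{\partial \cE}{\partial \cc_e} = V_e(\cc)^2.
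\end{equation}
The same factor $V_e^2$ appears in both formulas, so we will never have to estimate it.

\begin{prop}[exchange of weak springs for rare ones]
\label{p:exchange}
Let $0 \le s_e<\kappa$, and let $p_0,p \in [0,1)$ satisfy, for every $e$,
$$
p \ge p_0 + \frac{s_e}{\kappa} + s_e\int_0^1 R_e(\theta s) \, \d\theta .
$$
If $\eta$ and $\eta^0$ are families of independent Bernoulli variables of parameters $p$ and $p_0$, then $\E[\cE(\kappa\eta)] \ge \E[\cE(s+(\kappa-s)\eta^0)]$.
\end{prop}

\begin{proof}
For $\theta \in [0,1]$, define $p_e(\theta)$ by $p_e(1)=p_0$ and
$$
-p_e'(\theta) = (1-p_e(\theta))\, s_e \Big( \frac{1}{\kappa-\theta s_e} + R_e(\theta s) \Big).
$$
Let $\cc^\theta$ have independent coordinates, equal to $\kappa$ with probability $p_e(\theta)$ and to $\theta s_e$ otherwise. Let $\cc^{\theta,e}$ be $\cc^\theta$ with its coordinate $e$ set to $\theta s_e$. By \eqref{e:one},
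$$
\frac{\d}{\d\theta}\E[\cE(\cc^\theta)] = \sum_e \E\Big[ V_e(\cc^{\theta,e})^2 \Big( (1-p_e(\theta))s_e + \frac{p_e'(\theta)}{(\kappa-\theta s_e)^{-1}+R_e(\cc^{\theta,e})} \Big) \Big].
$$
Since $\cc^{\theta,e} \ge \theta s$, we have $R_e(\cc^{\theta,e}) \le R_e(\theta s)$, and each term is non-positive. Hence $\E[\cE(\cc^0)] \ge \E[\cE(\cc^1)]$. Finally,
$$
1-p_e(0) = (1-p_0)\Big(1-\frac{s_e}{\kappa}\Big) \exp\Big( -s_e\int_0^1 R_e(\theta s)\,\d\theta \Big) \ge 1-p,
$$
so $\kappa\eta$ stochastically dominates $\cc^0$.
\end{proof}

We return to the lattice. For $s \in [0,\infty)^m$, let $D_j(s) = s_j\int_0^1 g_j(\theta s)\,\d\theta$, with $D_j(s)=0$ if $s_j=0$. By \eqref{e:P},
\begin{equation}
\label{e:D}
D_j(s) \le \int_0^{s_j} \sigma_j(t)\,\frac{\d t}{t}, \qquad \text{where} \qquad \sigma_j(t) = \int \frac{th_j}{1+th_j}.
\end{equation}

\begin{thm}[comparison inequality]
\label{t:comp}
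Suppose that $p_0 \ge 0$ and
\begin{equation}
\label{e:adm}
p_0 + s_j/\kappa + D_j(s) \le p < 1 \qquad (1 \le j \le m).
\end{equation}
Then $W(p,\kappa,0) \ge W(p_0,\kappa,s)$, and in particular
\begin{equation}
\label{e:lower}
F(p,\kappa) \ge w(s)/(1+C|s|).
\end{equation}
Moreover, $\E[(\mu+H_{\kappa\eta})^{-1}] \le (\mu+H_s)^{-1}$ as operators on $\ell^2$, for every $\mu>0$.
\end{thm}

\begin{proof}
We apply Proposition~\ref{p:exchange} to $\cE_L$. For $e=(x,j)$,
$$
R_e(\theta s) = \sup_u \big( 2B_ju(x) - (u,H_{\theta s}u)_{\ell^2} \big),
$$
where $u$ is supported in $\Lambda_L$. Passing to Fourier variables and maximizing for each $q$ separately gives $R_e(\theta s) \le g_j(\theta s)$. The first assertion follows as $L \to \infty$, and Lemma~\ref{l:var} then gives \eqref{e:lower}. For the last one, take $b=0$, $p_0=0$ and $Q(u) = \|Au\|_{\ell^2}^2+\mu\|u\|_{\ell^2}^2-2(f,u)_{\ell^2}$. The bound on $R_e$ still holds, and $-\cE(\cc)$ increases to $(f,(\mu+H_\cc)^{-1}f)_{\ell^2}$ as $L \to \infty$.
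\end{proof}

\section{The stiffening exponent}
\label{s:exponent}

We define the \emph{integrability index} of type $j$, and its inverse, by
$$
\alpha_j = \sup\Big\{ \alpha \in [0,1] : \int h_j^\alpha<\infty \Big\}, \qquad \beta_j = 1/\alpha_j.
$$
By \cite{clr}, the volume of a globally subanalytic family of sets is a polynomial in subanalytic functions of the parameter and in their logarithms. This applies to the sets $\{|B_j \adj A|^2 > \lambda|\det A|^2\}$. By Puiseux expansion, the measure of $\{h_j>\lambda\}$ is either zero for large $\lambda$, or equivalent to $c\lambda^{-\gamma}\log^k\lambda$ with $\gamma>0$. Since $h_j$ is not identically zero, it follows that $\alpha_j>0$ and
\begin{equation}
\label{e:sigma}
\sigma_j(t) = t^{\alpha_j+o(1)} \qquad (t \to 0).
\end{equation}

\begin{thm}[stiffening exponent]
\label{t:exponent}
Fix $\kappa>0$, and suppose that the set of all types resists the strain. Let $\beta$ be the least number such that $\{j : \beta_j \le \beta\}$ resists the strain. As $p \to 0$, we have $F(p,\kappa) \ge p^{\beta+o(1)}$. If $\alpha_j \ge 1/2$ for every $j$, then
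$$
F(p,\kappa) = p^{\beta+o(1)}.
$$
\end{thm}

\begin{rem}
A zero of $\det A$ at which $B_j \adj A$ does not vanish contributes the index $1$ if it is a non-degenerate Weyl point. It contributes $3/4$ if $|\det A|^2$ behaves like $x^2+y^4$ in local coordinates of the plane, as when two Weyl points merge. It contributes $1/2$ if $\det A$ vanishes simply along a smooth hypersurface. The corresponding exponents are $1$, $4/3$ and $2$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{t:exponent}]
For $\delta \in (0,1]$, let $t(\delta) = (\delta^{\beta_j})_j$. We have
\begin{equation}
\label{e:wbeta}
c\,p^\beta \le w(t(p)) \le C p^\beta,
\end{equation}
with constants depending on the strain. The first inequality holds by monotonicity of $w$. For the second, choose $v \in \cM$ that leaves the types with $\beta_j<\beta$ unstretched. By \eqref{e:D} and \eqref{e:sigma}, for each $\eps>0$ and small $p$, condition \eqref{e:adm} holds with $p_0=0$ and $s=p^\eps t(p)$. This proves the lower bound. We now assume that $\beta_j \le 2$ for all $j$.

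\smallskip

\emph{Step 1.} We show that, uniformly over $\delta \in [p,1]$,
\begin{equation}
\label{e:diag}
\int (P_{t(\delta)})_{jj} = \delta\, p^{o(1)}.
\end{equation}
Write $t=t(\delta)$. The upper bound follows from \eqref{e:P} and \eqref{e:sigma}. Let $\eps \in (0,1)$. The set where $t_lh_l>p^{-\eps}$ for some $l$ has measure at most $2\sum_l\sigma_l(p^\eps t_l) \le \delta p^{\eps/2+o(1)}$. Using the lower bound in \eqref{e:P} outside this set, we get
$$
\int (P_t)_{jj} \ge \frac{\sigma_j(t_j)-\delta p^{\eps/2+o(1)}}{1+mp^{-\eps}} \ge \delta p^{\eps+o(1)}.
$$
Since $\eps$ is arbitrary, \eqref{e:diag} follows.

\smallskip

\emph{Step 2.} We build a trial field that relaxes the braces in $N+1$ stages, for a fixed $N \ge 1$. For $0 \le i \le N$, let
$$
\delta_i = p^{1-i/N}, \qquad T_i = t(\delta_i), \qquad \Delta_i = \diag\Big( \int (P_{T_i})_{jj} \Big),
$$
and let $T_{N+1}=T_N=1$. Take $v \in \cM$ optimal for $w(T_0)$, and set $r=b+B(0)v$ and $y=T_0^{1/2}r$, so that $|y|^2=w(T_0)$. Define
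$$
\rho_0=\eta r, \qquad f_i = T_i\Delta_i^{-1}\rho_i, \qquad \rho_{i+1}=\rho_i-\eta K_{T_i}f_i, \qquad u=-\sum_{i=0}^N H_{T_i}^{-1}B^*f_i.
$$
Then $\eta(r+Bu)=\rho_{N+1}$. By \eqref{e:upper} and \eqref{e:trial},
\begin{equation}
\label{e:stages}
F(p,\kappa) \le (N+1)\sum_{i=0}^N \la f_i,K_{T_i}f_i \ra + \kappa\,\E|\rho_{N+1}|^2.
\end{equation}
Introduce the fields $y_i=T_i^{1/2}\rho_i$, and
$$
Y_i = 1-P_{T_i}\Delta_i^{-1}, \qquad Z_i = \delta_i\Delta_i^{-1}P_{T_i}\Delta_i^{-1}, \qquad U_i = T_{i+1}^{1/2}T_i^{-1/2}.
$$
With this notation,
$$
y_0=\eta y, \qquad y_{i+1}=\eta\, U_iY_i\, y_i, \qquad \la f_i,K_{T_i}f_i \ra = \delta_i^{-1}\la y_i,Z_iy_i \ra .
$$

\smallskip

\emph{Step 3.} We estimate these quantities with Lemma~\ref{l:graphs}. The constant diagonal matrices $U_i$ satisfy $U_N=1$, and $|U_i| \le \delta_{i+1}/\delta_i$ for $i<N$ because $\beta_j \le 2$. By \eqref{e:P} and \eqref{e:diag}, the symbols $Y_i$ and $Z_i$ have supremum at most $p^{o(1)}/\delta_i$ and $L^1$ norm at most $p^{o(1)}$. As $\delta_i \ge p$, each of them contributes at most $p^{o(1)}$ to \eqref{e:tree}, whether or not its edge is in the tree. In particular,
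$$
\la f_0,K_{T_0}f_0 \ra \le \delta_0^{-1}p^{1+o(1)}|y|^2 = p^{o(1)}|y|^2.
$$
For $i \ge 1$, there is a further gain. The diagonal entries of $Y_{i-1}$ have integral zero, so a graph in which an edge carrying $Y_{i-1}$ is a loop does not contribute. In any other graph, we can choose a spanning tree containing such an edge, and gain a factor $p/\delta_{i-1}$. Thus, for $1 \le i \le N$,
$$
\la f_i,K_{T_i}f_i \ra \le \frac{p^{1+o(1)}|y|^2}{\delta_i} \Big(\frac{\delta_i}{\delta_0}\Big)^2 \frac{p}{\delta_{i-1}} = p^{-1/N+o(1)}|y|^2.
$$
In the same way,
$$
\E|\rho_{N+1}|^2 = \la y_{N+1},y_{N+1} \ra \le p^{1+o(1)}|y|^2\Big(\frac{\delta_N}{\delta_0}\Big)^2\frac{p}{\delta_N} = p^{o(1)}|y|^2.
$$
By \eqref{e:wbeta} and \eqref{e:stages}, $F(p,\kappa) \le p^{\beta-1/N+o(1)}$. Since $N$ is arbitrary, the theorem is proved.
\end{proof}

\section{First-order expansion and Weyl points}
\label{s:first}

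When the compliances $g_j(t)$ vary slowly, one stage of relaxation suffices, and we obtain exact asymptotics.

\begin{lem}[one stage of relaxation]
\label{l:onestage}
Let $t>0$ be a scalar, and $s_j = p/(1/\kappa+g_j(t))$. Then
$$
F(p,\kappa) \le (1+2p+2\kappa p/t)\, w(s).
$$
\end{lem}

\begin{proof}
Take $v \in \cM$ optimal for $w(s)$. Write $g_j=g_j(t)$, $r=b+B(0)v$ and $y_j=r_j/(1/\kappa+g_j)$, so that $w(s)=p\sum_j y_j^2(1/\kappa+g_j)$. Let $f=\zeta y$ and $u=-H_t^{-1}B^*f$. By \eqref{e:trial},
$$
\E|Au|^2 \le \la f,K_tf \ra = p(1-p)\sum_j y_j^2g_j .
$$
We have $(K_tf)_j(0)=g_jy_j\zeta_{(0,j)}+X_j$, where $X_j$ is centred and independent of $\eta_{(0,j)}$. Since $0 \le K_t \le 1/t$, we get $\sum_j\E X_j^2 \le \E|K_tf|^2 \le w(s)/t$. Therefore
$$
\kappa\,\E|\eta(r+Bu)|^2 \le \kappa p\sum_j y_j^2(1/\kappa+pg_j)^2 + \frac{\kappa p}{t}\, w(s).
$$
We insert both bounds in \eqref{e:upper}, and use $g_j \le 1/t$.
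\end{proof}

\begin{thm}[first-order expansion]
\label{t:first}
For every isostatic lattice and every $\kappa>0$,
$$
\lim_{p \to 0} \frac{F(p,\kappa)}{p} = w(s^\circ), \qquad \text{where} \qquad s_j^\circ = \Big( \frac1\kappa+\int h_j \Big)^{-1}
$$
and $1/\infty=0$. In particular, $F$ is of order $p$ if and only if the types for which $h_j$ is integrable resist the strain.
\end{thm}

\begin{proof}
Condition \eqref{e:adm} holds with $p_0=0$ and $s=ps^\circ$, which gives the lower bound. For the upper bound, apply Lemma~\ref{l:onestage} with $t=p\log(1/p)$. By monotone convergence, $g_j(t) \to \int h_j$, and $w$ is continuous.
\end{proof}

Let now $d=2$. The matrices $A(0)$ and $B(0)$ vanish on the two translations, and $\det A(-q)$ is the conjugate of $\det A(q)$. Hence
$$
\det A(q) = Q_2(q)+iQ_3(q)+O(|q|^4),
$$
with real forms $Q_2$ and $Q_3$ of degrees $2$ and $3$. We call the lattice \emph{non-degenerate} if the following two conditions hold.
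\begin{itemize}
\item The form $Q_2$ is non-degenerate, and has no non-zero real root in common with $Q_3$.
\item At each zero $q \neq 0$ of the map $\det A : \T^2 \to \mathbb C \simeq \R^2$, its Jacobian determinant $J(q)$ is non-zero.
\end{itemize}
These zeros are the \emph{Weyl points}. We will see that the origin is an isolated zero, so there are finitely many of them. Let
$$
\gamma_j = \sum_{\text{Weyl points } q} \frac{|B_j(q)\adj A(q)|^2}{4\pi|J(q)|}.
$$

\begin{thm}[non-degenerate planar lattices]
\label{t:weyl}
For a non-degenerate planar lattice, $h_j$ is integrable if and only if $\gamma_j=0$. For fixed $\kappa$ and as $p \to 0$,
$$
F(p,\kappa)=(1+o(1))\,w(s(p)), \qquad s_j(p)=
\begin{cases}
p\,s_j^\circ & \text{if } \gamma_j=0,\\[2pt]
\dfrac{p}{\gamma_j\log(1/p)} & \text{if } \gamma_j>0.
\end{cases}
$$
\end{thm}

\begin{proof}
We have $h_j=N_j/|\det A|^2$, with $N_j=|B_j\adj A|^2$. We first look near the origin. Each entry of $B_j\adj A$ is the determinant of $A$ with one row replaced by $B_j$. This matrix vanishes on the translations at $q=0$, so $N_j=O(|q|^4)$. Since $|Q_2|+|Q_3| \ge c|q|^3$, we also have $|\det A| \ge c(|Q_2|+|q|^3)$. In polar coordinates $(\varrho,\theta)$, this gives $h_j \le C/(Q_2(\theta)^2+\varrho^2)$. The zeros of $Q_2$ on the circle are simple, so the angular integral is $O(1/\varrho)$, and $h_j$ is integrable near the origin.

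Near a Weyl point $q$, we use $z=\det A$ as a coordinate. If $N_j(q)=0$, then $N_j=O(|z|^2)$ and $h_j$ is bounded. Otherwise, for a scalar $t$, both $N_j/(|z|^2+tN_j)$ and $N_j/(|z|^2+t\sum_lN_l)$ have integral
$$
\frac{N_j(q)}{(2\pi)^2|J(q)|}\,\pi\log(1/t)+O(1)
$$
over a neighbourhood of $q$. This proves the first assertion. By \eqref{e:P}, it also shows that both $g_j(t)$ and $\sigma_j(t)/t$ equal $\gamma_j\log(1/t)+O(1)$.

By \eqref{e:D}, for each $\eps \in (0,1)$ and small $p$, condition \eqref{e:adm} holds with $p_0=0$ and $s=(1-\eps)s(p)$. This gives the lower bound. The upper bound follows from Lemma~\ref{l:onestage} with $t=p\log(1/p)$.
\end{proof}

\begin{rem}
For a non-degenerate planar lattice, the range of $A(0)$ has codimension two. There is thus a non-zero symmetric strain with $W_0=0$, the Guest--Hutchinson mode \cite{gh}, and Theorem~\ref{t:weyl} describes how its modulus vanishes. Lattices with and without Weyl points can be found in \cite{weyl}.
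\end{rem}

\section{Lattices made of straight fibres}
\label{s:fibres}

We say that the lattice is \emph{fibred} if the following conditions hold. The backbone is a union of straight lines, the \emph{fibres}, cut into springs by the joints. Each joint lies on exactly $d$ fibres, whose directions are linearly independent. No brace is parallel to a fibre. The square, cubic, kagome and pyrochlore lattices, with braces between second neighbours, are fibred.

By periodicity, the translations in $\Z^d$ that preserve a fibre $\cL$ are generated by some $z_\cL \neq 0$. The displacement of a joint is determined by its $d$ projections on the fibres through it, and these can be chosen freely. Given a function $\varphi$ on the joints of $\cL$, we call \emph{mode of profile} $\varphi$ the displacement whose projections on $\cL$ are given by $\varphi$, all other projections being zero. It moves only joints of $\cL$. In the backbone, it stretches only springs of $\cL$, by the increments of $\varphi$. Constant profiles give the familiar zero modes of these lattices \cite{review}.

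For a wave $e^{iq\cdot x}v$, the elongations along one period of $\cL$ add up to $e^{iq\cdot z_\cL}-1$ times the projection on $\cL$ at the starting joint. Hence
\begin{equation}
\label{e:Alower}
|A(q)v| \ge c|v| \min_\cL |e^{iq\cdot z_\cL}-1| .
\end{equation}
There are finitely many vectors $z_\cL$, so a fibred lattice is isostatic. Each $q\cdot z_\cL$ is uniform modulo $2\pi$, so for a scalar $t>0$,
\begin{equation}
\label{e:sqrt}
h_j \le C\max_\cL|e^{iq\cdot z_\cL}-1|^{-2}, \qquad \sigma_j(t) \le C\sqrt t, \qquad D_j(t) \le C_0\sqrt t .
\end{equation}

\begin{thm}[quadratic law]
\label{t:fibres}
For a fibred lattice and $\kappa_0>0$, there are $c,C>0$ such that, for every strain, every $p \in (0,1/2]$ and every $\kappa \in (0,\kappa_0]$,
$$
c\,w(1)\min(p^2,\kappa p) \le F(p,\kappa) \le C\,w(1)\min(p^2,\kappa p).
$$
\end{thm}

\begin{proof}
By \eqref{e:sqrt}, condition \eqref{e:adm} holds with $p_0=0$ and $s=c\min(p^2,\kappa p)$, which gives the lower bound. Take $v \in \cM$ optimal for $w(1)$, and $r=b+B(0)v$, so that $|r|^2=w(1)$. The choice $u=0$ in \eqref{e:upper} gives $F \le \kappa p\,w(1)$. It remains to show that $F \le Cp^2w(1)$.

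Choose, periodically, one end $P$ of each brace $e$. The direction of $e$ is a linear combination of the directions of the fibres through $P$, with at least two non-zero coefficients. Let $\cL_1$ and $\cL_2$ be two corresponding fibres. A mode of profile $\varphi$ on either of them stretches $e$ by a fixed non-zero multiple of $\varphi(P)$.

Let $\ell_i \ge 0$ be the number of springs between $P$ and the nearest joint of $\cL_i$ that is an end of a present brace other than $e$. Let $\ell=\max(\ell_1,\ell_2)$, which is independent of $\eta_e$. The two fibres are not parallel, so only boundedly many braces touch both. Therefore
$$
\P[\ell \le L] \le Cp+Cp^2(L+1)^2 \qquad (L \ge 0),
$$
and
$$
\E[\ell^{-1};\,\ell \ge 1] \le \sum_{L \ge 1} \frac{\P[\ell \le L]}{L(L+1)} \le Cp + C\sum_{L\ge1}\min(p^2,L^{-2}) \le Cp.
$$

For each present brace $e=(x,j)$ with $\ell \ge 1$, take the first of the two fibres that achieves the maximum. On it, take the mode whose profile is proportional to $(1-k/\ell)_+$ at distance $k$ from $P$, and which stretches $e$ by $-r_j$. Its backbone energy is at most $Cr_j^2/\ell$, and it does not move the ends of any other present brace. Let $u$ be the sum of these modes. A backbone spring is stretched by at most two of them, one from each side, and $u$ is bounded and stationary. Only the present braces with $\ell=0$ remain stretched. By \eqref{e:upper},
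$$
F(p,\kappa) \le Cp|r|^2 \max_j \big( \E[\ell^{-1};\,\ell\ge1]+\kappa\,\P[\ell=0] \big) \le Cp^2w(1). \qedhere
$$
\end{proof}

Let $\mathcal N(\omega) = \E[\tr \1_{[0,\omega^2]}(H_{\kappa\eta})(0,0)]$ be the number per cell of vibrational modes of frequency at most $\omega$. The next result shows that $\mathcal N(\omega)/\omega$ is of order $1$ for $\omega \gg p$, and is small for $\omega \ll p$.

\begin{prop}[end of the plateau]
\label{p:dos}
Consider a fibred lattice such that $H_1(q) \ge c|q|^2$, that is, whose full bracing is stable. Fix $\kappa>0$. With constants depending also on $\kappa$, for $p \in (0,1/2]$ and $\omega \in (0,1]$,
$$
c\,\omega-mp \le \mathcal N(\omega) \le C\omega\min\Big( 1,\ \frac{\omega}{p}\log\Big(2+\frac p\omega\Big) \Big).
$$
\end{prop}

\begin{proof}
Let $\mathcal N_0$ be the same quantity without braces. Each present brace is a non-negative perturbation of rank one. Interlacing of eigenvalues in large boxes thus gives $\mathcal N_0-mp \le \mathcal N \le \mathcal N_0$. By \eqref{e:Alower}, $\mathcal N_0(\omega) \le C\omega$. Take the profile $1$ on one period of a fibre $\cL$, and extend it to a wave $e^{iq\cdot x}v$ carried by the translates of $\cL$. Then $|v| \ge c$ and $|A(q)v|=|e^{iq\cdot z_\cL}-1|$, so $\mathcal N_0(\omega) \ge c\,\omega$.

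By Theorem~\ref{t:comp} with $s=cp^2$, we have $\mathcal N(\omega) \le 2\omega^2\int\tr(\omega^2+H_s)^{-1}$. By \eqref{e:Alower} and the assumption,
$$
H_s(q) \ge c\big(\min_\cL|e^{iq\cdot z_\cL}-1|^2+p^2|q|^2\big).
$$
For each $z_\cL$, we integrate first in the direction of $z_\cL$, and keep only one transverse coordinate $x$ in $|q|^2$. This bounds the integral by
$$
C\int_0^C (\omega^2+p^2x^2)^{-1/2}\,\d x \le \frac Cp\log\Big(2+\frac p\omega\Big). \qedhere
$$
\end{proof}

\section{Scaling limit for the square lattice}
\label{s:limit}

We now consider the model of \cite{mxl}. The backbone is $\Z^2$, and the braces are the two diagonals of each plaquette. With $q=(q^1,q^2)$ and $z_l=e^{iq^l}$,
$$
A(q)=\begin{pmatrix} z_1-1&0\\0&z_2-1\end{pmatrix}, \qquad B(q)=\frac1{\sqrt2}\begin{pmatrix} z_1z_2-1&z_1z_2-1\\ z_1-z_2&z_2-z_1\end{pmatrix}.
$$
The strain is the shear $(x_1,x_2) \mapsto (x_2,0)$. Then $a=0$, $b=(1,-1)/\sqrt2$, $W_0=0$ and $w(1)=1$. We write $G(p,\kappa,t)$ for $W(p,\kappa,t)$ with a scalar $t$. The shear modulus is $G(p,\kappa)=G(p,\kappa,0)$.

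\begin{thm}[scaling form of the shear modulus]
\label{t:limit}
There is a non-decreasing function $\Phi : (0,\infty] \to (0,\infty)$, with $\Phi(\infty)=\lim_{k\to\infty}\Phi(k)$, such that the following holds. If $p \to 0$, $\kappa$ remains bounded and $\kappa/p \to k \in (0,\infty]$, then
$$
G(p,\kappa)/p^2 \to \Phi(k).
$$
In particular, $G(p,\kappa) \sim \Phi(\infty)\,p^2$ for every fixed $\kappa>0$.
\end{thm}

In this section, we treat the case $k<\infty$. We first add weak braces of stiffness $t=\delta p^2$, where $\delta>0$ is fixed. Let $\chi(\theta)=2-2\cos\theta$. The diagonal entries of $H_t$ are $\chi(q^l)+2t(1-\cos q^1\cos q^2)$, and its off-diagonal entries are $2t\sin q^1\sin q^2$. (For $t=1$, the determinant is at least $c|q|^4$ and the trace at most $C|q|^2$, so Proposition~\ref{p:dos} applies.)

By \eqref{e:P} and \eqref{e:sqrt},
\begin{equation}
\label{e:dom}
p^2|K_t(q)| \le \frac{C_\delta}{1+\min(|q^1|,|q^2|)^2/p^2}.
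\end{equation}
For $\theta \neq 0$, the matrix $p^2H_t(p\xi,\theta)^{-1}$ tends to $\diag((\xi^2+\delta\chi(\theta))^{-1},0)$. When $z_1=1$, the first column of $B$ is $(z_2-1)b$. The same statements hold with the coordinates exchanged. Hence, locally uniformly in $\xi \in \R$ and $\theta \in \T\setminus\{0\}$,
\begin{equation}
\label{e:Klim}
\lim_{p\to0}p^2K_t(p\xi,\theta)=\lim_{p\to0}p^2K_t(\theta,p\xi)=\Psi_\delta(\xi,\theta)\,bb^{\mathsf T}, \qquad \Psi_\delta(\xi,\theta)=\frac{\chi(\theta)}{\xi^2+\delta\chi(\theta)}.
\end{equation}

For a graph $\Gamma$ with $n$ edges as in Lemma~\ref{l:graphs}, let $L=n+1-|\Gamma|$ be its number of independent cycles, and
$$
I_p(\Gamma)=p^{-L}\sum_j b_{j(0)}b_{j(n)}\int_{\mathrm{flows}}\prod_{i=1}^n p^2K_t(q_i)_{j(i-1),j(i)} .
$$

\begin{lem}[limit of a graph]
\label{l:limitgraph}
As $p \to 0$, $I_p(\Gamma)$ converges to $\delta^{L/2-n}I(\Gamma)$, where $I(\Gamma)$ does not depend on $\delta$, and $0 \le I(\Gamma) \le C^n$.
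\end{lem}

\begin{proof}
If $\Gamma$ has a bridge, then $I_p(\Gamma)=0$ because $K_t(0)=0$. Suppose that it has none. We give the edge $i$ the colour $1$ if $|q_i^1| \le |q_i^2|$ and the colour $2$ otherwise, and split the integral according to the $2^n$ colourings. Fix a colouring, and let $E_l$ be the set of edges of colour $l$.

Each edge defines a non-zero linear form on the $L$-dimensional space of real flows. The bases among these forms are the complements of spanning trees. Let $E_l'$ be a maximal independent subset of $E_l$, and extend it to a basis $E_l''$. Then $|E_1'|+|E_2'| \ge L$. The two coordinates of a flow are independent, so we may use the $q_i^l$, for $l \in \{1,2\}$ and $i \in E_l''$, as integration variables. We substitute $q_i^l=p\xi_i$ for $i \in E_l'$. The prefactor becomes $p^{|E_1'|+|E_2'|-L}$, and by \eqref{e:dom} the integrand is dominated by
$$
C_\delta^n\prod_{i \in E_1'\cup E_2'}(1+\xi_i^2)^{-1}.
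$$
The colourings with $|E_1'|+|E_2'|>L$ thus contribute $O(p)$.

Suppose that $|E_1'|+|E_2'|=L$. Then the spans of $E_1$ and $E_2$ intersect trivially. Let $i \in E_1$. The coordinate $q_i^1$ is $p$ times an integer combination of the $\xi$'s. Since $i$ is not in the span of $E_2$, the coordinate $q_i^2$ involves at least one variable that has not been rescaled, and has a non-zero limit almost everywhere. The same holds with the colours exchanged. By \eqref{e:Klim} and dominated convergence, the contribution of the colouring converges to an integral of a product of $n$ factors $\Psi_\delta$, multiplied by
\begin{equation}
\label{e:types}
\sum_j\prod_{i=0}^n b_{j(i)}^2=2^{-L}.
\end{equation}
Replacing each of the $L$ variables $\xi_i$ by $\sqrt\delta\,\xi_i$ gives the dependence on $\delta$. The domination with $\delta=1$ gives the bound on $I(\Gamma)$.
\end{proof}

\begin{prop}[limit with weak braces]
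\label{p:weak}
If $p \to 0$ and $\kappa/p \to k \in (0,\infty)$, then $G(p,\kappa,\delta p^2)/p^2$ converges to a limit $\Phi_\delta(k)$.
\end{prop}

\begin{proof}
We use a spectral representation of the kind introduced in \cite{gp}. Let $\lambda=\kappa-t$. Since $B(0)=0$, we have $\E[Bu]=0$, and \eqref{e:var} becomes
$$
G(p,\kappa,t)=t+\inf_u \E\big[|Au|^2+t|Bu|^2+\lambda|\eta(b+Bu)|^2\big].
$$
Let $f=\lambda(1+\lambda\eta K_t\eta)^{-1}\eta b$ and $u=-H_t^{-1}B^*f$. Then $\lambda\eta(b+Bu)=f$, so $u$ solves the Euler--Lagrange equation. By \eqref{e:trial}, the infimum equals $\la f,K_tf \ra+\la f,f \ra/\lambda=\la \eta b,f \ra$. Let $\nu_p$ be the spectral measure of the non-negative operator $p\,\eta K_t\eta$ in the unit vector $\eta b/\sqrt p$. We have shown that
\begin{equation}
\label{e:stieltjes}
\frac{G(p,\kappa,t)}{p^2}=\delta+\frac\lambda p\int_0^\infty\frac{\nu_p(\d x)}{1+(\lambda/p)x}.
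\end{equation}
By Lemma~\ref{l:graphs}, the $n$-th moment of $\nu_p$ is $\sum_\Gamma c_\Gamma p^{-|\Gamma|}I_p(\Gamma)$. By Lemma~\ref{l:limitgraph}, it converges to a limit that is at most $C_\delta^n(n+1)!$. These limits satisfy Carleman's condition, so $\nu_p$ converges weakly, and we can pass to the limit in \eqref{e:stieltjes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit} for $k<\infty$]
Let $\Phi(k)=\inf_{\delta>0}\Phi_\delta(k)$. By Theorem~\ref{t:comp} and \eqref{e:sqrt},
\begin{equation}
\label{e:sandwich}
G(p,\kappa) \le G(p,\kappa,\delta p^2) \le G(p',\kappa) \qquad \text{if } \ p\,(1+\delta p/\kappa+C_0\sqrt\delta) \le p'<1.
\end{equation}
The first inequality gives $\limsup G(p,\kappa)/p^2 \le \Phi(k)$. Let $\eps>0$ and $p_0=p/(1+\eps)$, and choose $\delta$ with $\delta/k+C_0\sqrt\delta<\eps$. For small $p$, we have $\kappa \ge kp_0$, and the second inequality gives $G(p,\kappa) \ge G(p_0,kp_0,\delta p_0^2)$. Hence $\liminf G(p,\kappa)/p^2 \ge (1+\eps)^{-2}\Phi(k)$, which proves the convergence.

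The function $\Phi$ is non-decreasing because $G$ is non-decreasing in $\kappa$. It is positive and bounded by Theorem~\ref{t:fibres}. We define $\Phi(\infty)$ as its supremum.
\end{proof}

\section{Stiff braces}
\label{s:stiff}

We now prove Theorem~\ref{t:limit} for $k=\infty$. By monotonicity in $\kappa$, it suffices to show that for each $\kappa_0>0$,
\begin{equation}
\label{e:goal}
\limsup_{p\to0}G(p,\kappa_0)/p^2 \le \Phi(\infty).
\end{equation}
We start from a near minimizer for braces of stiffness $kp$, with $k$ large, and remove the remaining elongations with modes along the fibres.

Fix $\delta \le 1 \le k$. In this section, constants do not depend on $\delta$ or $k$, and $p$ is small enough in terms of them. Let $\lambda=kp-\delta p^2$ and $\cc=\delta p^2+\lambda\eta$. For $\mu>0$, a Neumann series shows that the kernel of $(\mu+H_\cc)^{-1}$ decays exponentially, uniformly in $\eta$. The field
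$$
u=-(\mu+H_\cc)^{-1}B^*\cc\, b
$$
is therefore defined for every $\eta$, bounded and stationary. It minimizes the functional in \eqref{e:var} with the term $\mu\E|u|^2$ added. Let $V=b+Bu$. We choose $\mu$ so small that
\begin{equation}
\label{e:apriori}
\E|Au|^2+\delta p^2\,\E|V|^2+\lambda\,\E|\eta V|^2 \le G(p,kp,\delta p^2)+p^3 \le Cp^2.
\end{equation}
The last inequality follows from \eqref{e:sandwich} and Theorem~\ref{t:fibres}.

Braces that lie close together are costly to relax, so we need to know that their elongations are not too large. We use a version for several springs of the one-edge perturbation formula for regularized correctors in \cite{mou}.

\begin{lem}[elongations in a cluster]
\label{l:cluster}
Let $T$ be a set of at most three braces. For $e \in T$ and $x \in \Z^2$,
$$
\E[V_e^2 \mid \eta=1 \text{ on } T] \le C/\delta, \qquad \E[|Au(x)|^2 \mid \eta=1 \text{ on } T] \le Ckp/\delta .
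$$
\end{lem}

\begin{proof}
Use the superscripts $0$ and $1$ for the configurations in which $\eta$ is set to $0$ or to $1$ on $T$. Subtracting the equations for $u^1$ and $u^0$ gives
$$
u^1-u^0=-\lambda(\mu+H_{\cc^0})^{-1}B^*\1_TV^1.
$$
Let $R \ge 0$ be the restriction of $B(\mu+H_{\cc^0})^{-1}B^*$ to $T \times T$. The restrictions of $V^0$ and $V^1$ to $T$ satisfy $(1+\lambda R)V^1_T=V^0_T$. Hence $|V_T^1| \le |V_T^0|$, and
$$
\|A(u^1-u^0)\|_{\ell^2}^2 \le \lambda^2\,V_T^1\cdot RV_T^1 = \lambda\, V_T^1\cdot(V_T^0-V_T^1) \le \lambda|V_T^0|^2 .
$$
The event that $\eta=0$ on $T$ has probability at least $1/2$. By \eqref{e:apriori}, we thus have $\E|V_T^0|^2 \le C/\delta$ and $\E|Au^0(x)|^2 \le Cp^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{e:goal}]
Call a plaquette \emph{occupied} if one of its braces is present. Each of the four sides of a plaquette lies on a fibre. For each side, consider the distance from its midpoint to the nearest midpoint of a side of another occupied plaquette on this fibre. Let $\ell$ be the largest of these four distances.

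No other plaquette has sides on all four fibres. If $\ell \le L$, with $L \ge 1$, there are thus two other occupied plaquettes in a given set of $O(L)$ plaquettes. We sum over the corresponding pairs of braces and use Lemma~\ref{l:cluster}. Together with \eqref{e:apriori}, this gives, for a brace $e$ of the plaquette,
\begin{equation}
\label{e:tail}
\E[\eta_eV_e^2;\,\ell \le L] \le C\min\big(p^3L^2/\delta,\ p/k\big).
\end{equation}

For each occupied plaquette with $\ell \ge 2$, let $e$ be its first present brace, and take the first side that achieves the maximum. Consider the profile that is constant on this side, and decreases linearly to $0$ over $\ell-1$ springs in each direction. Its mode changes the pair $(V_1,V_2)$ of elongations of the plaquette by a non-zero multiple of $(1,-1)$, and does not affect the other occupied plaquettes. We choose its amplitude so as to cancel $V_e$. Its backbone energy is then at most $CV_e^2/\ell$.

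Let $u'$ be the sum of these modes. Each spring is stretched by at most two of them, so by \eqref{e:tail},
$$
\E|Au'|^2 \le C\sum_{L\ge2}\frac{\min(p^3L^2/\delta,\ p/k)}{L^2} \le \frac{Cp^2}{\sqrt{k\delta}} .
$$
Two kinds of present braces remain stretched. Those in plaquettes with $\ell \le 1$ contribute at most $Cp^3/\delta$ to $\E|\eta(V+Bu')|^2$, by \eqref{e:tail}. In a plaquette with two present braces and $\ell \ge 2$, the second brace is left with the elongation $V_1+V_2$. This is $1/\sqrt2$ times the sum of the elongations $Au$ of the four sides. By Lemma~\ref{l:cluster}, these plaquettes contribute at most $Ckp^3/\delta$.

We now use $u+u'$ in \eqref{e:var}, and then \eqref{e:apriori} and \eqref{e:sandwich}, to get
\begin{align*}
\limsup_{p\to0}\frac{\sqrt{G(p,\kappa_0)}}{p} &\le \sqrt{\Phi_\delta(k)}+C(k\delta)^{-1/4} \\
&\le (1+\delta/k+C_0\sqrt\delta)\sqrt{\Phi(\infty)}+C(k\delta)^{-1/4}.
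\end{align*}
Letting $k \to \infty$ and then $\delta \to 0$ proves \eqref{e:goal}, and completes the proof of Theorem~\ref{t:limit}.
\end{proof}

\section{Accuracy of the coherent potential approximation}
\label{s:cpa}

We finally compare $\Phi$ with the function $\cpa$ of \eqref{e:cpa}, which is equation (8) of \cite{mxl} in scaled variables.

\begin{thm}[comparison with the CPA]
\label{t:cpa}
For every $k \in (0,\infty]$, we have $\Phi(k) \ge \cpa(4k)/4$. In particular, $\Phi(\infty) \ge \pi^2/16$. On the other hand, there is $c_*>0$ such that, as $k \to 0$,
$$
\Phi(k) \le \cpa(k)-c_*k^2+O(k^{5/2}).
$$
\end{thm}

\begin{proof}
We write $\Psi=\Psi_1$, and integrate over $(\xi,\theta) \in \R\times[-\pi,\pi]$ with respect to $(2\pi)^{-2}\d\xi\,\d\theta$. Integrating first in $\xi$, we find
$$
\int\Psi=\frac2\pi, \qquad \int\Psi^2=\frac1\pi .
$$
By \eqref{e:dom} and \eqref{e:Klim} with $\delta=1$, we have $\sqrt t\,g_j(t) \to 2b_j^2\int\Psi=2/\pi$ as $t \to 0$. Hence $D_j(s) \sim (4/\pi)\sqrt s$. Condition \eqref{e:adm} therefore holds for small $p$, with $p_0=0$ and $s=\varphi p^2$, as soon as $\varphi/k+(4/\pi)\sqrt\varphi<1$. This means $\varphi<\cpa(4k)/4$, and the lower bound follows.

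For the upper bound, let $\kappa=kp$ and $t=\kappa p$, so that $\delta=k$. Write $\kappa\eta=t+\mathsf v$ with $\mathsf v=\kappa\zeta$, and $K=K_t$. For $u=H_t^{-1}B^*f$, formulas \eqref{e:var} and \eqref{e:trial} give
$$
G(p,\kappa) \le t+\la f,Kf \ra+2\la \mathsf vb,Kf \ra+\la Kf,\mathsf vKf \ra .
$$
We choose $f=-\mathsf vb+\mathsf vK\mathsf vb$. With $J_n=\la b,\mathsf v(K\mathsf v)^nb \ra$, the right side equals $t-J_1+J_2-J_3+J_4$. By Lemmas~\ref{l:graphs} and~\ref{l:limitgraph},
$$
\lim_{p\to0}\frac{J_n}{p^2}=\sum_\Gamma k^{1+L/2}I(\Gamma),
$$
where $\Gamma$ ranges over the partitions of $\{0,\ldots,n\}$ without singletons. The graphs with $L \ge 3$ contribute $O(k^{5/2})$, and they include all those with $n=4$. The partition $\{0,1\},\{2,3\}$ has a bridge, and does not contribute. Four graphs remain. In each of them, a colouring survives in the limit exactly when the edges that are not loops all have the same colour. Taking the factor \eqref{e:types} into account, we obtain
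$$
\begin{array}{c|c|c|c}
\Gamma & n & L & I(\Gamma)\\ \hline
\{0,1\} & 1 & 1 & \int\Psi=2/\pi\\
\{0,1,2\} & 2 & 2 & (\int\Psi)^2=4/\pi^2\\
\{0,3\},\{1,2\} & 3 & 2 & \int\Psi\int\Psi^2=2/\pi^2\\
\{0,2\},\{1,3\} & 3 & 2 & c_*
\end{array}
$$
where
$$
c_*=\frac12\iint\Psi(\xi,\theta)\,\Psi(\xi',\theta')\,\Psi(\xi+\xi',\theta+\theta')>0 .
$$
Therefore
$$
\Phi(k) \le k-\frac2\pi k^{3/2}+\Big(\frac2{\pi^2}-c_*\Big)k^2+O(k^{5/2}).
$$
Solving \eqref{e:cpa} gives $\cpa(k)=k-\frac2\pi k^{3/2}+\frac2{\pi^2}k^2+O(k^{5/2})$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bc} E.~D. Bolker, H. Crapo. Bracing rectangular frameworks. I. \emph{SIAM J. Appl. Math.} \textbf{36} (1979), 473--490.

\bibitem{bhg} G. Bravo-Hermsdorff, L.~M. Gunderson. A unifying framework for spectrum-preserving graph sparsification and coarsening. \emph{Adv. Neural Inf. Process. Syst.} \textbf{32} (2019).

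\bibitem{brug} D.~A.~G. Bruggeman. Berechnung verschiedener physikalischer Konstanten von heterogenen Substanzen. I. \emph{Ann. Phys.} \textbf{416} (1935), 636--664.

\bibitem{clr} G. Comte, J.-M. Lion, J.-P. Rolin. Nature log-analytique du volume des sous-analytiques. \emph{Illinois J. Math.} \textbf{44} (2000), 884--888.

\bibitem{dg} M. Duerinckx, A. Gloria. Analyticity of homogenized coefficients under Bernoulli perturbations and the Clausius--Mossotti formulas. \emph{Arch. Ration. Mech. Anal.} \textbf{220} (2016), 297--361.

\bibitem{em} W.~G. Ellenbroek, X. Mao. Rigidity percolation on the square lattice. \emph{Europhys. Lett.} \textbf{96} (2011), 54002.

\bibitem{gt} E.~J. Garboczi, M.~F. Thorpe. Effective-medium theory of percolation on central-force elastic networks. II. Further results. \emph{Phys. Rev. B} \textbf{31} (1985), 7276.

\bibitem{gp} K. Golden, G. Papanicolaou. Bounds for effective parameters of heterogeneous media by analytic continuation. \emph{Comm. Math. Phys.} \textbf{90} (1983), 473--491.

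\bibitem{gh} S.~D. Guest, J.~W. Hutchinson. On the determinacy of repetitive structures. \emph{J. Mech. Phys. Solids} \textbf{51} (2003), 383--391.

\bibitem{review} T.~C. Lubensky, C.~L. Kane, X. Mao, A. Souslov, K. Sun. Phonons and elasticity in critically coordinated lattices. \emph{Rep. Prog. Phys.} \textbf{78} (2015), 073901.

\bibitem{ml} X. Mao, T.~C. Lubensky. Coherent potential approximation of random nearly isostatic kagome lattice. \emph{Phys. Rev. E} \textbf{83} (2011), 011111.

\bibitem{mxl} X. Mao, N. Xu, T.~C. Lubensky. Soft modes and elasticity of nearly isostatic lattices: randomness and dissipation. \emph{Phys. Rev. Lett.} \textbf{104} (2010), 085504. arXiv:0909.2616.

\bibitem{mou} J.-C. Mourrat. First-order expansion of homogenized coefficients under Bernoulli perturbations. \emph{J. Math. Pures Appl.} \textbf{103} (2015), 68--101.

\bibitem{nv} S. Neukamm, M. Varga. Stochastic unfolding and homogenization of spring network models. \emph{Multiscale Model. Simul.} \textbf{16} (2018), 857--899.

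\bibitem{ohern} C.~S. O'Hern, L.~E. Silbert, A.~J. Liu, S.~R. Nagel. Jamming at zero temperature and zero applied stress: the epitome of disorder. \emph{Phys. Rev. E} \textbf{68} (2003), 011306.

\bibitem{weyl} D.~Z. Rocklin, B.~G. Chen, M. Falk, V. Vitelli, T.~C. Lubensky. Mechanical Weyl modes in topological Maxwell lattices. \emph{Phys. Rev. Lett.} \textbf{116} (2016), 135503.

\bibitem{schild} A. Schild. An almost-linear time algorithm for uniform random spanning tree generation. \emph{Proc. 50th ACM Symposium on Theory of Computing} (2018), 214--227.

\bibitem{sino} B. Sinopoli, L. Schenato, M. Franceschetti, K. Poolla, M.~I. Jordan, S.~S. Sastry. Kalman filtering with intermittent observations. \emph{IEEE Trans. Automat. Control} \textbf{49} (2004), 1453--1464.

\bibitem{sh} P. Sollich, A. Halees. Learning curves for Gaussian process regression: approximations and bounds. \emph{Neural Comput.} \textbf{14} (2002), 1393--1428.

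\bibitem{wnw} M. Wyart, S.~R. Nagel, T.~A. Witten. Geometric origin of excess low-frequency vibrational modes in weakly connected amorphous solids. \emph{Europhys. Lett.} \textbf{72} (2005), 486--492.

\bibitem{zrcm} L. Zhang, D.~Z. Rocklin, B.~G. Chen, X. Mao. Rigidity percolation by next-nearest-neighbor bonds on generic and regular isostatic lattices. \emph{Phys. Rev. E} \textbf{91} (2015), 032124.

\end{thebibliography}

\end{document}
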